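\documentclass[11pt]{article}
\usepackage[totalwidth=14.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\fas}{{\rm fas}}
\newcommand{\2}{\vspace{0.2cm}}

\title{A short proof of the $m/3$ bound on feedback arc sets of oriented multigraphs with maximum degree at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a directed multigraph $D$, let $\fas(D)$ be the least number of arcs whose removal leaves no directed cycle. Gutin, Lei, Yeo and Zhou (2024) proved that $\fas(D)\le m/3$ if $D$ has $m$ arcs, no loops, no directed 2-cycles and maximum degree at most 5. Their proof uses thirteen reductions and the earlier theorem for maximum degree at most 4. We give a short self-contained proof by induction, in which the only operation is the deletion of a vertex. The theorem for maximum degree at most 4 is proved along the way.
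\end{abstract}

\section{Introduction}\label{sec:intro}

A finite directed multigraph is an {\em oriented multigraph} if it has neither loops nor pairs of opposite arcs; parallel arcs are allowed. For such a multigraph $D$, we write $n$ and $m$ for the numbers of vertices and arcs. The {\em degree} $d_D(v)$ of a vertex $v$ counts all arcs that enter or leave $v$, and $\Delta$ stands for the largest degree in $D$. A {\em feedback arc set} is a set of arcs that meets every directed cycle, and $\fas(D)$ is the smallest size of such a set.

Computing $\fas(D)$ is NP-hard, already for tournaments \cite{Alon2006,CTY2007}, and there is a long line of upper bounds in terms of $m$ and $\Delta$. Berger and Shor \cite{BS1997} obtained $\fas(D)\le(\frac12-\Omega(\frac{1}{\sqrt{\Delta}}))m$ when there are no parallel arcs. Alon \cite{Alon2002} extended this to weighted arcs, and Zhou \cite{Zhou2026} recently showed that the best constant in the $\Omega$-term is $\sqrt2/6$.

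When $\Delta=5$, the last result gives about $0.395m$, and more is known. Berger and Shor \cite{BS1997} had the bound $11m/30$ for $\Delta\le5$ without parallel arcs. For $\Delta\le 4$, the optimal coefficient was found by Hanauer, Brandenburg and Auer \cite{HBA2013} and Hanauer \cite{Hanauer2017}.

\begin{theorem}\label{thm:four}\cite{HBA2013,Hanauer2017}
Every oriented multigraph $D$ with $\Delta\le4$ satisfies $\fas(D)\le m/3$.
\end{theorem}

Hanauer \cite{Hanauer2017} conjectured that $\Delta\le5$ implies $\fas(D)\le 5n/6$. As $m\le 5n/2$ in this case, the conjecture is a consequence of the next theorem, which is due to Gutin, Lei, Yeo and Zhou.

\begin{theorem}\label{thm:main}\cite{GLYZ}
Every oriented multigraph $D$ with $\Delta\le5$ satisfies $\fas(D)\le m/3$.
\end{theorem}

A directed 3-cycle attains this bound, and an example in \cite{GLYZ} shows that the bound fails for $\Delta=6$. The proof in \cite{GLYZ} applies thirteen reductions, some of which add arcs, and then analyses the subdigraphs of an irreducible multigraph. It relies on Theorem~\ref{thm:four} when all vertices of that multigraph have degree 4.

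We give a proof of Theorem~\ref{thm:main} that uses no earlier result. Here is an outline. Deleting a vertex lowers $m-3\,\fas(D)$ by at least an amount that depends only on the in- and out-degree of the vertex. We call this amount its {\em gain}. All gains are at least $-1$, except for vertices with in- and out-degree two, whose gain is $-2$. Moreover, the gain of $v$ rises by at least two if we delete a neighbour $u$ on the side of $v$ that has fewer arcs. So if $u$ is not exceptional, we delete $u$ and then $v$. If $u$ is exceptional, we delete $v$ first, which raises the gain of $u$, and we apply a slightly strengthened induction hypothesis. If all vertices are exceptional, a longest induced path yields a cycle whose vertices can be deleted with total gain zero.

\2

Several ingredients come from earlier work. Removing vertices one by one, each time giving up the smaller of the two sets of incident arcs, is the scheme of Berger and Shor \cite{BS1997}; see \cite{ELS1993,EL1995} for greedy versions. The idea of paying for a vertex of degree 5 with a spare arc, found by starting from a vertex of degree 3, is from \cite{GLYZ}. Statement (b) in our induction takes the place of Claim~A in the proof given there, and our Subcase~2.1 generalizes their reduction (n55). Gutin, Nielsen, Yeo and Zhou \cite{GNYZ} proved that the arcs of an oriented graph with $\Delta\le4$ can be partitioned into three feedback arc sets. Their induction also passes from a vertex to its neighbour on the smaller side, and they treat the regular case with anti-directed paths. What we add is the choice between the two orders of deletion, which removes the need to consider triangles or to add arcs, and the induced path argument of Lemma~\ref{lem:regular}, which replaces Theorem~\ref{thm:four}.

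\subsection{Additional Notation and Terminology}

Let $D$ be an oriented multigraph with vertex set $V(D)$ and arc set $A(D)$. The numbers of arcs leaving and entering a vertex $v$ are $d^+_D(v)$ and $d^-_D(v)$, respectively. If $vu\in A(D)$, then $u$ is an {\em out-neighbour} of $v$, $v$ is an {\em in-neighbour} of $u$, and the two vertices are {\em adjacent}. A vertex of degree zero is {\em isolated}. We write $D-X$ for the result of deleting a vertex or a set of vertices $X$ together with all incident arcs. An {\em induced path} is a sequence $x_1,\dots,x_k$ of distinct vertices in which $x_i$ and $x_j$ are adjacent exactly when $|i-j|=1$; its arcs may have any directions.

The {\em slack} of $D$ and the {\em gain} of a vertex $v$ in $D$ are
\[
s(D)=|A(D)|-3\,\fas(D)\qquad\text{and}\qquad
g_D(v)=d_D(v)-3\min\{d^+_D(v),d^-_D(v)\}.
\]
Neither changes when all arcs of $D$ are reversed.

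\2

The next section contains two lemmas, followed by the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If the in- and out-degree of a vertex are $p$ and $q$ in some order, where $p\le q$, then its gain is $q-2p$. For $p+q\le5$ the values are as follows.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
$(p,q)$ & $(0,q)$ & $(1,1)$ & $(1,2)$ & $(1,3)$ & $(1,4)$ & $(2,2)$ & $(2,3)$\\ \hline
gain & $q$ & $-1$ & $0$ & $1$ & $2$ & $-2$ & $-1$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:gain}
The following hold for every vertex $v$ of an oriented multigraph $D$ with $\Delta\le5$.
\begin{description}
\item[(A):] $s(D)\ge g_D(v)+s(D-v)$.
\item[(B):] $g_D(v)\ge-2$, with equality only if $d^+_D(v)=d^-_D(v)=2$.
\item[(C):] Suppose that $vu\in A(D)$ and $d^+_D(v)\le d^-_D(v)$, or that $uv\in A(D)$ and $d^-_D(v)\le d^+_D(v)$. Then $v$ is not isolated in $D-u$, and $g_{D-u}(v)\ge g_D(v)+2$.
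\end{description}
\end{lemma}

\begin{proof}
A feedback arc set of $D-v$ becomes one of $D$ if we add all arcs leaving $v$, or all arcs entering $v$. Hence $\fas(D)\le\fas(D-v)+\min\{d^+_D(v),d^-_D(v)\}$. Together with $|A(D)|=|A(D-v)|+d_D(v)$, this gives (A). Part (B) can be read from the table.

For (C), by symmetry let $vu\in A(D)$ and $d^+_D(v)\le d^-_D(v)$. There is no arc from $u$ to $v$. So deleting $u$ lowers the out-degree $p$ of $v$ by at least one and leaves its in-degree $q\ge p\ge1$ unchanged. Thus $v$ is still incident with an arc, and its gain $q-2p$ rises by at least two.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $D$ be a nonempty oriented multigraph with $d^+_D(v)=d^-_D(v)=2$ for all $v\in V(D)$. Then $s(D)\ge s(D-X)$ for some nonempty $X\subseteq V(D)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gain}(A), it is enough to delete one or more vertices in turn so that their gains, each taken at the moment of deletion, sum to zero. If there are two parallel arcs from $x$ to $y$, then we delete $x$ and then $y$, with gains $-2$ and $2$. So assume that $D$ has no parallel arcs.

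Let $x_1,\dots,x_k$ be a longest induced path. Then $k\ge2$, and after reversing all arcs if necessary, $x_{k-1}x_k\in A(D)$. Let $y$ be the other in-neighbour of $x_k$. As the path is induced, $y$ does not lie on it. As the path is longest, $y$ is adjacent to some $x_j$ with $j<k$. Choose the largest such $j$, and delete the vertices
\[
y,\ x_j,\ x_{j+1},\ \dots,\ x_k
\]
in this order. The gain of $y$ is $-2$. Each of $x_j,\dots,x_{k-1}$ is adjacent to exactly one earlier vertex of this list, namely the one just before it. So it has lost exactly one arc when its turn comes, and its gain is $0$. Finally, $x_k$ has lost its two entering arcs and no others, so its gain is $2$. The sum is zero.
\end{proof}

We restate the main theorem before proving it.

\2

\noindent{\bf Theorem \ref{thm:main}.} {\em Every oriented multigraph $D$ with $\Delta\le5$ satisfies $\fas(D)\le m/3$.}

\begin{proof}
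We prove the following two statements together, by induction on $n$. The first of them is the theorem.
\begin{description}
\item[(a):] $s(D)\ge0$.
\item[(b):] If some non-isolated vertex of $D$ has non-negative gain, then $s(D)\ge1$.
\end{description}
Both are trivial for $n=0$. Let $n\ge1$, and assume that they hold for $D-X$ whenever $X$ is a nonempty set of vertices. Deleting an isolated vertex changes neither the slack nor the other gains, so we may assume that $D$ has no isolated vertex. Let $v$ be a vertex of maximum gain. Then (b) needs to be checked only when $g_D(v)\ge0$. By Lemma~\ref{lem:gain}(B), there are three cases.

\2

{\bf Case 1.} $g_D(v)\ge1$. By Lemma~\ref{lem:gain}(A) and (a) for $D-v$, we have $s(D)\ge1$.

\2

{\bf Case 2.} $g_D(v)\in\{-1,0\}$. Both (a) and (b) will follow from $s(D)\ge g_D(v)+1$. By symmetry, let $d^+_D(v)\le d^-_D(v)$. The vertex $v$ has an out-neighbour $u$, since otherwise $g_D(v)=d_D(v)\ge1$.

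\2

{\bf Subcase 2.1.} $g_D(u)\ge-1$. We delete $u$ and then $v$. By Lemma~\ref{lem:gain}(A) and (C), and by (a) for $D-\{u,v\}$,
\[
s(D)\ge g_D(u)+g_{D-u}(v)+s(D-\{u,v\})\ge-1+(g_D(v)+2)+0=g_D(v)+1.
\]

{\bf Subcase 2.2.} $g_D(u)=-2$. We delete $v$. Since $d^+_D(u)=d^-_D(u)$ by Lemma~\ref{lem:gain}(B), we can apply Lemma~\ref{lem:gain}(C) with the roles of $u$ and $v$ exchanged. It shows that $u$ is not isolated in $D-v$ and that $g_{D-v}(u)\ge0$. So by Lemma~\ref{lem:gain}(A) and (b) for $D-v$,
\[
s(D)\ge g_D(v)+s(D-v)\ge g_D(v)+1.
\]

{\bf Case 3.} $g_D(v)=-2$. By the choice of $v$ and Lemma~\ref{lem:gain}(B), every vertex has in- and out-degree two. Lemma~\ref{lem:regular} gives a nonempty set $X$ with $s(D)\ge s(D-X)$, and $s(D-X)\ge0$ by (a) for $D-X$.

\2

In each case (a) and (b) hold for $D$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon2002} N. Alon, Voting paradoxes and digraphs realizations, Adv. Appl. Math. 29 (2002) 126--135.

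\bibitem{Alon2006} N. Alon, Ranking tournaments, SIAM J. Discrete Math. 20 (2006) 137--142.

\bibitem{BS1997} B. Berger and P.W. Shor, Tight bounds for the maximum acyclic subgraph problem, J. Algorithms 25 (1997) 1--18.

\bibitem{CTY2007} P. Charbit, S. Thomass\'e and A. Yeo, The minimum feedback arc set problem is NP-hard for tournaments, Combin. Probab. Comput. 16 (2007) 1--4.

\bibitem{EL1995} P. Eades and X. Lin, A heuristic for the feedback arc set problem, Australas. J. Combin. 12 (1995) 15--25.

\bibitem{ELS1993} P. Eades, X. Lin and W.F. Smyth, A fast and effective heuristic for the feedback arc set problem, Inform. Process. Lett. 47 (1993) 319--323.

\bibitem{GLYZ} G. Gutin, H. Lei, A. Yeo and Y. Zhou, Upper bounds on minimum size of feedback arc set of directed multigraphs with bounded degree, arXiv:2409.07680 (2024).

\bibitem{GNYZ} G. Gutin, M.A. Nielsen, A. Yeo and Y. Zhou, Feedback arc sets and feedback arc set decompositions in weighted and unweighted oriented graphs, arXiv:2501.06935 (2025).

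\bibitem{Hanauer2017} K. Hanauer, Linear Orderings of Sparse Graphs, PhD thesis, Universit\"at Passau, 2017.

\bibitem{HBA2013} K. Hanauer, F.J. Brandenburg and C. Auer, Tight upper bounds for minimum feedback arc sets of regular graphs. In: Proc. WG 2013, Lect. Notes Comput. Sci. 8165 (2013) 298--309.

\bibitem{Zhou2026} Y. Zhou, The optimal constant for minimum weight feedback arc sets in oriented graphs, arXiv:2607.20996 (2026).

\end{thebibliography}
\end{document}
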